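\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\AC}{\mathcal{AC}}

\title{On keen bridge splittings over a given Heegaard surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we decide when a strongly keen bridge splitting of given distance exists once the ambient manifold, the Heegaard surface and the homotopy class of the link are prescribed.
Let $F$ be a genus-$g$ Heegaard surface of a closed orientable $3$-manifold $M$.
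For $n\ge 2$ and $b\ge c$ with $(g,b)\ne(0,1)$, every $c$-component link in $M$ is homotopic to a link having a strongly keen $(g,b)$-splitting over $F$ with distance exactly $n$.
We also settle the cases $n=0$ and $n=1$, where obstructions appear.
\end{abstract}

\tableofcontents

\part{Introduction and background}

\section{Introduction}

The distance of a Heegaard splitting, due to Hempel \cite{He}, records how far apart the two disk sets lie in the curve complex.
It has a counterpart for links.
Let $M=V_1\cup_F V_2$ be a genus-$g$ Heegaard splitting of a closed orientable $3$-manifold.
A link meeting each $V_i$ in a union $t_i$ of $b$ trivial arcs determines a {\it $(g,b)$-splitting} $(V_1,t_1)\cup_{(F,P)}(V_2,t_2)$, which we say is {\it over $F$}.
Its {\it distance} is the least length of a path in the curve complex of $F\setminus P$ from $\D(t_1)$ to $\D(t_2)$, where $\D(t_i)$ is the set of curves bounding disks in $V_i\setminus t_i$.
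Following Ido, Jang and Kobayashi \cite{IJK3,IJK}, we call the splitting {\it keen} if all shortest such paths have the same pair of endpoints, and {\it strongly keen} if there is only one shortest path.
The two notions agree for distance at most $1$.

Two kinds of existence theorems are known.
Ichihara and Saito \cite{IS} fixed $M$ and $F$, and found knots whose $(g,b)$-splittings over $F$ have distance greater than any given number (see also \cite{BTY}).
Ido, Jang and Kobayashi \cite[Theorems 1.1 and 1.3]{IJK} obtained strongly keen $(g,b)$-splittings with distance exactly $n\ge 1$ whenever $(g,b)\ne(0,1)$ and $(g,b,n)\ne(0,3,1)$.
Their theorem specifies neither the ambient manifold nor the number of components of the link.
For distance $1$, explicit keen bridge spheres with $b\ge4$ were found by Pongtanapaisan and Rodman \cite{PR}.

Our purpose is to obtain exact distance and strong keenness over every Heegaard surface and in every homotopy class of links.
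A homotopy of a link may pass strands through each other, so it preserves precisely the number of components and their free homotopy classes.

\begin{theorem}\label{thm-1}
Let $M=V_1\cup_FV_2$ be a genus-$g$ Heegaard splitting of a closed orientable $3$-manifold, let $L\subset M$ be a link with $c\ge1$ components, and let $b\ge c$ and $n\ge1$ be integers.
Suppose that none of the following holds.
\begin{itemize}
\item[{\rm (a)}] $(g,b)=(0,1)$.
\item[{\rm (b)}] $n=1$, $g=0$, and either $b=3$ or $b=c=2$.
\item[{\rm (c)}] $n=1$, $g\ge1$, $c=1$ and $b\le2$.
\end{itemize}
Then $L$ is homotopic to a link which has a strongly keen $(g,b)$-splitting over $F$ with distance $n$.
\end{theorem}

In case (a) the distance is undefined.
In case (b) there is no keen splitting: for $b=3$ this is \cite[Theorem 1.4]{IJK}, and for $b=2$ see Section~\ref{sec-02}.
In case (c) the answer depends on the Heegaard splitting.
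By a {\it bounding pair} we mean a pair $(x_1,x_2)$ of disjoint, possibly parallel, non-separating curves on $F$ such that $x_i$ bounds a disk in $V_i$ and $x_1\cup x_2$ separates $F$.

\begin{theorem}\label{thm-2}
Let $M=V_1\cup_FV_2$ have genus $g\ge1$, and let $b\in\{1,2\}$.
\begin{itemize}
\item[{\rm (1)}] Some knot in $M$ has a keen $(g,b)$-splitting over $F$ with distance $1$ if and only if $F$ has a bounding pair and $(g,b)\ne(1,2)$.
\item[{\rm (2)}] For $g\ge2$, a knot $K$ is homotopic to such a knot if and only if there are a bounding pair $(x_1,x_2)$ and a loop in $F$, homotopic to $K$ in $M$, with the following property.
The loop consists of $2b$ paths which alternately avoid $x_1$ and $x_2$, and each annulus component of $F\setminus(x_1\cup x_2)$ contains at least two of its $2b$ junction points.
\end{itemize}
\end{theorem}

The case $(g,b)=(1,1)$ is known: the only such knot is the core of $S^2\times S^1$ (see Section~\ref{sec-bp}).
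A bounding pair gives a nonzero element of
$$H_2(M)=\ker\bigl(H_1(F)\to H_1(V_1)\oplus H_1(V_2)\bigr).$$
Hence, for $g\ge1$ and $b\le2$, no knot in $S^3$ or in any other rational homology sphere has a keen $(g,b)$-splitting with distance $1$.

It remains to consider distance $0$.
A $(g,b)$-splitting with $b\ge0$ is {\it strongly irreducible} if every element of $\D(t_1)$ has positive intersection number with every element of $\D(t_2)$.
To {\it add a small circle} is to take an arc in $F\setminus P$ and add to each $t_i$ a copy of it pushed slightly into $V_i$.

\begin{theorem}\label{thm-3}
Let $b\ge1$ and $(g,b)\ne(0,1)$.
A $(g,b)$-splitting with distance $0$ is keen if and only if it is obtained by adding a small circle to a strongly irreducible $(g,b-1)$-splitting.

Consequently, a link $L$ with $c\le b$ components is homotopic to a link with a keen $(g,b)$-splitting over $F$ with distance $0$ if and only if $L$ has a null-homotopic component and one of the following holds: $c\ge2$, or $b=1$ and $V_1\cup_FV_2$ is strongly irreducible.
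\end{theorem}

\begin{remark}
{\rm
As in \cite{IJK3,IJK}, we force geodesics through chosen curves by large subsurface projections, and we control disk sets by outermost arcs.
To keep $M$, $F$ and the homotopy class fixed, we modify tangles only by twists along curves bounding twice-punctured disks; such twists also appear in \cite{IS}.
An argument of Behrstock type replaces the bounds on projections of disk complexes used in \cite{IJK}.
Our treatment of distance $1$ adapts arguments of E \cite{E}, E and Zhang \cite{EZ}, and \cite[Sections 9--11]{IJK}.
}
\end{remark}

\section{Preliminaries}

We write $N(\cdot)$ for a regular neighborhood.

\subsection{Curve complexes}

Let $F$ be a closed oriented surface of genus $g$, let $P\subset F$ consist of $2b$ points, and put $S=F\setminus P$.
A simple loop in $S$ is {\it essential} if it bounds no disk with at most one puncture.
A {\it curve} is an essential simple loop, usually taken up to isotopy.
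A {\it pair curve} is a curve bounding a twice-punctured disk.
We write $i(\cdot,\cdot)$ for the geometric intersection number and $T_u$ for the Dehn twist along $u$.
Finitely many curves are always realized pairwise in minimal position without triple points, isotopic curves being realized by disjoint copies.

Let $b\ge1$ and $(g,b)\ne(0,1)$.
The curves are the vertices of the curve complex $\mathcal{C}(S)$.
If $(g,b)\ne(0,2)$, we call $S$ {\it non-sporadic}, and distinct vertices are adjacent when they are disjoint.
If $(g,b)=(0,2)$, they are adjacent when they meet twice, which gives the Farey graph.
The path metric $d_S$ satisfies
\begin{equation}\label{eq-int}
d_S(u,v)\le 2\,i(u,v)+1.
\end{equation}
This is \cite[Lemma 2.1]{MM1}, and it is elementary for the Farey graph.
The distance between two sets always means the minimum distance between their elements.

Let $\Gamma$ be the group of mapping classes of $S$ generated by the Dehn twists along pair curves.

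\subsection{Subsurface projections}

Let $S$ be non-sporadic.
A curve $\alpha$ is {\it admissible} if it is non-separating, or if it is a pair curve and $b\ge2$.
Let $X_\alpha$ be the surface obtained by cutting $S$ along $\alpha$ and, for a pair curve, discarding the twice-punctured disk.
Let $\AC(X_\alpha)$ be the connected graph whose vertices are the essential non-peripheral simple loops of $X_\alpha$ and the essential arcs with ends on $\partial X_\alpha$, with edges for disjointness.

Every curve $\beta\ne\alpha$ meets $X_\alpha$ essentially.
Hence the components of $\beta\cap X_\alpha$ form a nonempty set $\pi_\alpha(\beta)$ of vertices of $\AC(X_\alpha)$.
For sets $\A,\B$ of curves not containing $\alpha$, we denote by $d_\alpha(\A,\B)$ the distance between $\pi_\alpha(\A)$ and $\pi_\alpha(\B)$ in this graph.

\begin{lemma}\label{lem-proj}
Let $\alpha$ be admissible.
\begin{itemize}
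\item[{\rm (1)}] If $\beta,\beta'\ne\alpha$ are equal or disjoint, then $\pi_\alpha(\beta)\cup\pi_\alpha(\beta')$ has diameter at most $1$.
\item[{\rm (2)}] There is a constant $C$ such that vertices of $\AC(X_\alpha)$ which meet at most twice are at distance at most $C$.
\item[{\rm (3)}] There is $f\in\Gamma$, supported in $X_\alpha$, such that for any nonempty bounded sets $U,U'\subset\AC(X_\alpha)$ the distance from $f^k(U)$ to $U'$ tends to infinity with $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is immediate.
Part (2) holds because there are finitely many such pairs up to homeomorphism.

For (3), note that $X_\alpha$ has at least two punctures and contains a pair curve $u\ne\alpha$.
The image $v$ of $u$ under a high power of a pseudo-Anosov map of $X_\alpha$ is a pair curve which fills $X_\alpha$ together with $u$.
By Thurston's construction \cite{Th}, $f=T_uT_v^{-1}\in\Gamma$ is pseudo-Anosov on $X_\alpha$.
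A pseudo-Anosov map has positive stable translation length on the curve complex (\cite[Proposition 4.6]{MM1}; this is classical for the Farey graph).
Finally, $\AC(X_\alpha)$ is quasi-isometric to the curve complex of $X_\alpha$ by \cite[Lemma 2.2]{MM2}.
\end{proof}

\subsection{$(g,b)$-splittings}

A {\it trivial tangle of type $(g,b)$} is a union $t$ of $b$ arcs in a genus-$g$ handlebody $V$ which cobound disjoint {\it bridge disks} with arcs in $\partial V$, called {\it shadows}.
We put $F=\partial V$ and $P=\partial t$, and define $\D(t)$ as in the introduction.
For $b=0$ the elements of $\D(t)$ are the {\it meridians} of $V$.
We use the following standard facts.

\begin{itemize}
\item[(T1)] By outermost arc surgery, the bridge disks can be chosen to miss any given properly embedded disk in $V\setminus t$. So cutting along such a disk yields trivial tangles. Conversely, shadows can be isotoped off disks in $S$. So attaching a $1$-handle, or adding an arc pushed in from $S$, preserves triviality.
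\item[(T2)] $\D(t)$ is nonempty unless the type is $(0,0)$ or $(0,1)$.
\item[(T3)] If a simple loop bounds a disk in $V\setminus t$ and a disk $B\subset F$, then $|B\cap P|$ is even.
\item[(T4)] If $x\in\D(t)$ and a simple loop $z$ meets $x$ once, then $\partial N(x\cup z)$ bounds a disk in $V\setminus t$. It is essential unless $(g,b)=(1,0)$.
\end{itemize}

\begin{lemma}\label{lem-htpy}
{\rm (1)} Let $R\subset F$ be a connected open set containing $P$.
Any $b$ paths in $R$ joining the points of $P$ in pairs are homotopic in $R$, relative to their endpoints, to disjoint embedded arcs.

{\rm (2)} For every trivial tangle $t$ and every $\phi\in\Gamma$, there is a trivial tangle $t'\subset V$, homotopic to $t$ relative to $P$, with $\D(t')=\phi\D(t)$.
\end{lemma}

\begin{proof}
(1) Start with any disjoint arcs realizing the pairing.
Push an endpoint of one arc around a loop in $R$ which avoids the other points of $P$, carrying all arcs along.
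This multiplies the homotopy class of that arc by the loop and leaves the other classes unchanged.

(2) A twist along a pair curve is supported in a disk of $F$.
It extends to a homeomorphism of $V$ which is supported in a ball and fixes $P$ pointwise.
This extension is homotopic to the identity relative to $P$.
\end{proof}

\section{Unique geodesics}

In this section $S$ is non-sporadic.

\begin{definition}
{\rm
An admissible curve $\alpha$ is a {\it gate of depth $m\ge1$} for a set $\A$ of curves if the following hold.
\begin{itemize}
\item[(G1)] $d_S(\A,\alpha)=m$, and exactly one path of length $m$ joins $\A$ to $\alpha$.
\item[(G2)] $\pi_\alpha(\A)$ is bounded in $\AC(X_\alpha)$.
\end{itemize}
}
\end{definition}

The following is a special case of Behrstock's inequality \cite{Be}.
The proof uses an argument of Leininger, recorded in \cite{Ma}.

\begin{lemma}\label{lem-beh}
Let $\alpha,\alpha'$ be adjacent admissible curves, and let $\beta\ne\alpha$ satisfy $d_\alpha(\beta,\alpha')>C$.
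Then $\beta\ne\alpha'$ and $d_{\alpha'}(\beta,\alpha)\le1$.
\end{lemma}

\begin{proof}
A component of $\beta\cap X_\alpha$ meets $\alpha'$ at least three times, by Lemma~\ref{lem-proj}(2).
Of two consecutive subarcs between these intersection points, at least one lies in $X_{\alpha'}$.
It is an element of $\pi_{\alpha'}(\beta)$ disjoint from $\alpha$.
\end{proof}

\begin{proposition}\label{prop-gate}
Let $\alpha$ be a gate of depth $m$ for $\A$.
\begin{itemize}
\item[{\rm (1)}] Suppose that $\alpha$ is also a gate of depth $m'$ for $\B$, and let $N$ be given.
Then there is $\phi\in\Gamma$ such that $d_\alpha(\phi\A,\B)>N$, $d_S(\phi\A,\B)=m+m'$, and exactly one path of length $m+m'$ joins $\phi\A$ to $\B$.
\item[{\rm (2)}] Every admissible curve $\alpha'$ adjacent to $\alpha$ is a gate of depth $m+1$ for $\phi\A$, for some $\phi\in\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By (G2) and Lemma~\ref{lem-proj}(3), there is $\phi\in\Gamma$ fixing $\alpha$ with $d_\alpha(\phi\A,\B)>\max\{N,m+m'\}$.
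The curve $\alpha$ is still a gate of depth $m$ for $\phi\A$.
By Lemma~\ref{lem-proj}(1), every path of length at most $m+m'$ from $\phi\A$ to $\B$ passes through $\alpha$.
Such a path is therefore the concatenation of the two paths given by (G1).

(2) Apply (1) with $\B=\{\alpha'\}$, $m'=1$ and $N=C$.
This gives (G1) for $\alpha'$ and $\phi\A$.
Lemmas~\ref{lem-beh} and \ref{lem-proj}(1) show that $\pi_{\alpha'}(\phi\A)$ lies within distance $2$ of $\alpha$, which gives (G2).
\end{proof}

\begin{proposition}\label{prop-main}
Let $n\ge2$, and let $t_1\cup t_2$ be a link with a $(g,b)$-splitting over $F$.
Let $[\alpha_1,\dots,\alpha_{n-1}]$ be a path of admissible curves, which may repeat vertices.
Suppose that $\alpha_1$ is a gate of depth $1$ for $\D(t_1)$, and that $\alpha_{n-1}$ is a gate of depth $1$ for $\D(t_2)$.
Then $t_1\cup t_2$ is homotopic to a link with a strongly keen $(g,b)$-splitting over $F$ with distance $n$.
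\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-gate}(2) $n-2$ times, so that $\alpha_{n-1}$ becomes a gate of depth $n-1$ for a $\Gamma$-translate of $\D(t_1)$.
Then Proposition~\ref{prop-gate}(1) gives $\phi\in\Gamma$ such that $d_S(\phi\D(t_1),\D(t_2))=n$, with a unique shortest path.
Replace $t_1$ using Lemma~\ref{lem-htpy}(2).
\end{proof}

\begin{remark}
{\rm
If $N\to\infty$ in the last step, the intersection number of the two neighbors of $\alpha_{n-1}$ on the unique geodesic tends to infinity.
So we obtain infinitely many pairwise non-homeomorphic splittings.
}
\end{remark}

\section{Trivial tangles for the proof of Theorem~\ref{thm-1}}

Let $t\subset V$ be a trivial tangle with $b\ge1$.
Let $x$ and $\beta$ be distinct elements of $\D(t)$, bounding disks $D$ and $E$.
By surgery on $E$ we may assume that $D\cap E$ contains no circle.
If $\beta\cap x=\emptyset$, put $w=\beta$.
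Otherwise, let $w$ be the arc of $\beta$ on an outermost subdisk of $E$ cut off by $D$.
We call $w$ a {\it wave} of $\beta$.

In the second case $w$ meets $x$ only in its endpoints, both from the same side.
Moreover, $w\cup x'$ bounds a disk in $V\setminus t$ for each of the two subarcs $x'\subset x$ joining these endpoints.

\subsection{When $x$ is a pair curve}\label{sec-pair}

Let $x=\partial\Delta$, where $\Delta\subset F$ is a disk containing two points of $P$.
Then $D$ cuts off a ball containing one arc of $t$.
Let $\bar t$ be the trivial tangle of type $(g,b-1)$ formed by the other arcs, and let $\bar S=F\setminus\partial\bar t=S\cup\Delta$.

\begin{lemma}\label{lem-wave1}
The wave $w$ lies outside ${\rm int}\,\Delta$.
Let $\bar w$ be $w$, closed up by a chord of $\Delta$ if $w$ is an arc.
Then $\bar w\in\D(\bar t)$.
\end{lemma}

\begin{proof}
The only curve in $\Delta$ is $x$.
An arc of $\beta$ in $\Delta$ separates the two punctures, so by (T3) it is not a wave.
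Thus $w$ lies outside ${\rm int}\,\Delta$, and $\bar w$ bounds a disk in $V\setminus\bar t$.

Suppose that $\bar w$ is inessential in $\bar S$.
By (T3) it bounds a disk in $\bar S$ without punctures.
If $w$ is an arc, removing a half of $\Delta$ from this disk leaves a bigon between $\beta$ and $x$.
If $w=\beta$, the disk contains $\Delta$, so $\beta=x$.
Both are impossible.
\end{proof}

\begin{proposition}\label{prop-depth1}
Let $S$ be non-sporadic, and let $\alpha\ne x$ be an admissible curve disjoint from $\Delta$.
Suppose that, in $\bar S$, every element of $\D(\bar t)$ has intersection number at least $r$ with $\alpha$.
Here $r=3$ if $\alpha$ is a pair curve, $r=1$ if $(g,b)=(1,1)$, and $r=2$ otherwise.
Then $\alpha$ is a gate of depth $1$ for $\D(t)$, and $x$ is the only element of $\D(t)$ disjoint from $\alpha$.
\end{proposition}

\begin{proof}
Let $\beta\in\D(t)\setminus\{x\}$.
By Lemma~\ref{lem-wave1}, its wave $w$ meets $\alpha$ at least $r$ times.
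Hence $i(\beta,\alpha)>0$, which gives (G1) and the last assertion.

If $(g,b)\ne(1,1)$, then $w$ contains a component of $\beta\cap X_\alpha$ disjoint from $x$.
So $d_\alpha(\beta,x)\le1$, and (G2) follows.
If $(g,b)=(1,1)$, then by Lemma~\ref{lem-wave2} below every element of $\D(t)$ is disjoint from one fixed element.
In this case (G2) follows from Lemma~\ref{lem-proj}(1).
\end{proof}

\subsection{When $x$ is non-separating}\label{sec-nonsep}

Let $\bar V$ be $V$ cut along $D$.
Its boundary contains two copies $D^+,D^-$ of $D$, which we call {\it scars}.
In this subsection put $\bar S=\partial\bar V\setminus P$, and let $\bar\D$ be the disk set of the tangle $t\subset\bar V$, which has type $(g-1,b)$.
Let $\bar w$ be $w$, closed up by a chord of a scar if $w$ is an arc.

The following is essentially \cite[Proposition 4.6]{IJK}.

\begin{lemma}\label{lem-wave2}
Either $\bar w\in\bar\D$, or $\beta$ bounds a one-holed torus in $S$ which has no punctures and contains $x$.
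In particular, if $(g,b)=(1,1)$, then every element of $\D(t)$ is disjoint from $x$.
\end{lemma}

\begin{proof}
Suppose that $\bar w$ is inessential in $\bar S$.
By (T3) it bounds a disk without punctures.
If $w=\beta$, this disk contains both scars, since $\beta$ is essential and differs from $x$.
This gives the one-holed torus.

Suppose that $w$ is an arc, with ends on $D^+$ say.
As there are no bigons, $w$ and a subarc of $\partial D^+$ cut off a disk containing $D^-$.
For the same reason, every arc of $\beta$ leaving $D^-$ ends on $D^+$.
Counting $w$ as well, $\beta$ has more endpoints on $\partial D^+$ than on $\partial D^-$, which is absurd.

For $(g,b)=(1,1)$, the set $\bar\D$ is empty.
\end{proof}

\subsection{Curves far from the disk set}

\begin{lemma}\label{lem-ibundle}
A handlebody $V$ of genus $g\ge1$ has a non-separating curve $\alpha\subset\partial V$ with $i(\alpha,z)\ge2$ for every meridian $z$.
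If $g\ge2$, we can choose $\alpha$ so that a given loop in $V$ is homotopic into $\partial V\setminus\alpha$.
\end{lemma}

\begin{proof}
Regard $V$ as the orientable $I$-bundle over a non-orientable surface $\Omega$ with $g$ crosscaps and one boundary component.
Let $\alpha$ be the boundary of the zero section.
Then $\partial V\setminus\alpha$ is homotopy equivalent to the orientation double cover of $\Omega$.
So it is connected, and its fundamental group injects into $\pi_1(V)$ as the kernel of a nonzero class $\omega\in H^1(V;\mathbb Z/2)$.
Thus every meridian meets $\alpha$.
It does so an even number of times, since $\alpha$ bounds $\Omega$.

Handle slides act transitively on the nonzero classes in $H^1(V;\mathbb Z/2)$.
For $g\ge2$ we may therefore arrange that $\omega$ vanishes on the given loop.
\end{proof}

The next proposition is a variant of \cite[Claim 2]{IS} which keeps track of the homotopy class.

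\begin{proposition}\label{prop-far}
Let $t$ be a trivial tangle of type $(g,b)\ne(0,1)$ with $b\ge1$.
For any curve $\gamma$ on $S$ and any $N$, there is $\phi\in\Gamma$ with $d_S(\gamma,\phi\D(t))\ge N$.
Hence $t$ is homotopic relative to $P$ to a trivial tangle $t'$ with $d_S(\gamma,\D(t'))\ge N$.
\end{proposition}

\begin{proof}
For type $(0,2)$, the set $\D(t)$ is a single vertex by Lemma~\ref{lem-wave1}, and $\Gamma$ contains a pseudo-Anosov map.
This proves the assertion in that case.

For the other types we use induction on $b$.
Let $\Delta$ be a disk neighborhood of a shadow, and let $x$, $\bar t$, $\bar S$ be as in Subsection~\ref{sec-pair}.
If $b=1$, take $\alpha$ from Lemma~\ref{lem-ibundle}.
If $b\ge2$, the inductive hypothesis gives a curve $\alpha$ on $\bar S$ with $d_{\bar S}(\alpha,\D(\bar t))\ge10$, which is non-separating if $g\ge1$ and a pair curve if $g=0$.
Isotope $\alpha$ in $\bar S$ off $\Delta$, together with its twice-punctured disk if $g=0$.
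By (\ref{eq-int}) and Proposition~\ref{prop-depth1}, $\alpha$ is a gate of depth $1$ for $\D(t)$.

There is an admissible curve $\alpha'$ adjacent to $\alpha$: take $x$ if $b\ge2$, and push $\alpha$ across one puncture if $b=1$.
Apply Proposition~\ref{prop-gate}(2) along the path $[\alpha,\alpha',\alpha,\dots]$.
For every $m$ this gives $\phi\in\Gamma$ with $d_S(\alpha,\phi\D(t))=2m+1$.
The triangle inequality and Lemma~\ref{lem-htpy}(2) finish the proof.
\end{proof}

\subsection{The initial position when $b\ge2$}\label{sec-initial}

Let $L$, $b$, $c$ be as in Theorem~\ref{thm-1}, with $b\ge2$ and $(g,b)\ne(0,2)$.
Divide $L$ into $2b$ edges, with a positive even number on each component, and label the edges alternately $1$ and $2$.
Choose an edge $e_i$ with label $i$ for $i=1,2$.
We take $e_1$ and $e_2$ disjoint unless $(b,c)=(2,1)$, in which case they share exactly one vertex.

No component of $L$ lies in $e_1\cup e_2$, and $\pi_1(F)\to\pi_1(M)$ is onto.
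Hence $L$ is homotopic to a map into $F$ which embeds the union of $e_1$, $e_2$ and the vertices in a small disk.
Let $P$ be the image of the vertices and $a_i$ the image of $e_i$.
Put
$$
\Delta_i=N(a_i),\qquad x_i=\partial\Delta_i,\qquad \bar S_i=S\cup\Delta_i .
$$

\begin{proposition}\label{prop-initial}
For $i=1,2$, let $\gamma_i\ne x_i$ be an admissible curve on $S$ disjoint from $\Delta_i$.
Then there are trivial tangles $t_i\subset V_i$ such that $t_1\cup t_2$ is homotopic to $L$, $x_i\in\D(t_i)$, and
$$
d_{\bar S_i}(\gamma_i,\D(\bar t_i))\ge10 .
$$
The curve $\gamma_i$ is a gate of depth $1$ for $\D(t_i)$, and $x_i$ is the only element of $\D(t_i)$ disjoint from it.
\end{proposition}

\begin{proof}
Since $(g,b-1)\ne(0,1)$, the curve $\gamma_i$ remains essential in $\bar S_i$.
By Lemma~\ref{lem-htpy}(1), the $b-1$ edges with label $i$ other than $e_i$ are homotopic to a trivial tangle $\bar t_i\subset V_i$.
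By Proposition~\ref{prop-far}, we may choose $\bar t_i$ to satisfy the inequality.
Add a copy of $a_i$ pushed slightly into $V_i$ to obtain $t_i$.
The last assertion follows from (\ref{eq-int}) and Proposition~\ref{prop-depth1}.
\end{proof}

\part{Proof of Theorem \ref{thm-1} when $n\ge2$}

The case $(g,b)=(0,2)$ is treated in Section~\ref{sec-02}, and is excluded until then.

\section{Proof of Theorem \ref{thm-1} when $n\ge2$ and $b\ge2$}

We use the notation of Subsection~\ref{sec-initial}.
We first find a path $[x_1,\alpha_1,\dots,\alpha_{n-1},x_2]$ of admissible curves, in which vertices may be repeated.

Suppose that $(b,c)\ne(2,1)$.
Then $x_1$ and $x_2$ are adjacent.
There is an admissible curve adjacent to both: a non-separating curve if $g\ge1$, and a third pair curve if $g=0$, since then $b\ge3$.
This triangle contains a path of length $n$ from $x_1$ to $x_2$.

Suppose that $(b,c)=(2,1)$.
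Then $g\ge1$, and $a_1\cup a_2$ is an arc through three of the four punctures.
Take two non-separating curves which miss $\Delta_1\cup\Delta_2$ and cobound an annulus containing only the fourth puncture.
Let $\alpha_1,\dots,\alpha_{n-1}$ alternate between them.

In both cases, apply Proposition~\ref{prop-initial} with $\gamma_1=\alpha_1$ and $\gamma_2=\alpha_{n-1}$.
Proposition~\ref{prop-main} then gives the required link.

\section{Proof of Theorem \ref{thm-1} when $n\ge2$ and $b=1$}

Here $L$ is a knot and $g\ge1$.
We shall choose $P$, two arcs $a_1,a_2\subset F$ with $\partial a_i=P$, and a path $[\alpha_1,\dots,\alpha_{n-1}]$.
The tangle $t_i$ is $a_i$ pushed into $V_i$.
We apply Proposition~\ref{prop-depth1} to $x=\partial N(a_i)$, for which $\D(\bar t_i)$ is the set of meridians of $V_i$.

\medskip\noindent
{\bf Case 1.} $g\ge2$.

\medskip
By Proposition~\ref{prop-app} in the appendix, there is a non-separating curve $\alpha\subset F$ which meets every meridian of $V_1$ and of $V_2$ at least twice, and such that $L$ is homotopic to a loop in $F\setminus\alpha$.
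Let $\alpha'$ be a parallel copy of $\alpha$.
Let $a_1$ be an arc inside the annulus between them, and put $P=\partial a_1$.
Since $g\ge2$, the curves $\alpha$ and $\alpha'$ are not isotopic in $S$.

By Lemma~\ref{lem-htpy}(1), there is an arc $a_2\subset F\setminus\alpha$ such that $a_1\cup a_2$ is homotopic to $L$.
By Proposition~\ref{prop-depth1}, both $\alpha$ and $\alpha'$ are gates of depth $1$ for $\D(t_1)$, and $\alpha$ is one for $\D(t_2)$.
Let $\alpha_1,\dots,\alpha_{n-1}$ alternate between $\alpha$ and $\alpha'$, ending with $\alpha$.
Now apply Proposition~\ref{prop-main}.

\medskip\noindent
{\bf Case 2.} $g=1$.

\medskip
Choose a curve $\alpha\subset F$ which meets the meridian of $V_1$ once and is not the meridian of $V_2$.
It generates $\pi_1(M)$.
Let $\alpha'$ be a parallel copy, and let $P$ consist of one point in each component of $F\setminus(\alpha\cup\alpha')$.
Let $\alpha_1,\dots,\alpha_{n-1}$ alternate between $\alpha$ and $\alpha'$.

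Choose any arc $a_1\subset F\setminus\alpha_1$ joining the two points.
Since $\pi_1(F\setminus\alpha_{n-1})\to\pi_1(M)$ is onto, Lemma~\ref{lem-htpy}(1) gives an arc $a_2\subset F\setminus\alpha_{n-1}$ with $a_1\cup a_2$ homotopic to $L$.
Propositions~\ref{prop-depth1} and \ref{prop-main} complete the proof.

\part{Proofs of Theorem \ref{thm-1} when $n=1$ and of Theorem \ref{thm-2}}

\section{Proof of Theorem \ref{thm-1} when $n=1$}

The hypotheses, with $(g,b)=(0,2)$ set aside, say that $b\ge2$, that $(b,c)\ne(2,1)$, and that either $g\ge1$ or $b\ge4$.
In particular $\Delta_1\cap\Delta_2=\emptyset$, and each $\bar S_i$ is non-sporadic.
Apply Proposition~\ref{prop-initial} with $\gamma_1=x_2$ and $\gamma_2=x_1$, so that
\begin{equation}\label{eq-far1}
d_{\bar S_1}(x_2,\D(\bar t_1))\ge10,\qquad d_{\bar S_2}(x_1,\D(\bar t_2))\ge10 .
\end{equation}
Let $\beta_1\in\D(t_1)$ and $\beta_2\in\D(t_2)$ be disjoint, possibly isotopic.
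It suffices to show that $(\beta_1,\beta_2)=(x_1,x_2)$.

By Proposition~\ref{prop-initial}, $\beta_1=x_1$ holds if and only if $\beta_2=x_2$.
So suppose that $\beta_i\ne x_i$ for both $i$.
Let $w_i$ be a wave of $\beta_i$ with respect to $x_i$, so that $\bar w_i\in\D(\bar t_i)$.
Put $A=S\setminus{\rm int}(\Delta_1\cup\Delta_2)$.
A {\it returning arc} of $w_i$ is a component of $w_i\cap A$ with both ends on $x_{3-i}$.

\begin{claim}
Every returning arc cuts off a once-punctured disk from $A$.
\end{claim}

\begin{proof}
Let $e$ be a returning arc of $w_1$, say.
Close it up by a chord of $\Delta_2$ to a simple loop $\bar e\subset\bar S_2$.
This loop misses $x_1$.
It meets $\bar w_2$ at most once, because only the two chords can cross.
If $\bar e$ were essential in $\bar S_2$, then (\ref{eq-int}) would give $d_{\bar S_2}(x_1,\bar w_2)\le4$, contrary to (\ref{eq-far1}).

So $\bar e$ bounds a disk with at most one puncture in $\bar S_2$, and this disk cannot contain $\Delta_1$.
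Removing a half of $\Delta_2$ leaves a disk in $A$ cut off by $e$.
It has a puncture since there are no bigons.
\end{proof}

Let $Q_i$ be the union of the disks cut off by the returning arcs of $w_i$.
For fixed $i$, these disks are pairwise nested or disjoint.
A disk of $Q_1$ misses $x_1$, whereas a returning arc of $w_2$ starts on $x_1$ and misses $w_1$.
So the returning arcs of $w_2$ miss $Q_1$, and symmetrically.
Hence $Q_1\cap Q_2=\emptyset$.
If $g=0$, then $A$ has $2b-4\ge4$ punctures, and by symmetry we may assume that at least two of them lie outside $Q_1$.

Let $Y\subset\bar S_1$ be the interior of $(A\cup\Delta_1)\setminus Q_1$.
Apart from its punctures, $Y$ is a genus-$g$ surface with one end.
By (\ref{eq-far1}), $\bar w_1$ meets $x_2$.
All arcs of $\bar w_1\cap(A\cup\Delta_1)$ are returning arcs, except possibly one which crosses $\Delta_1$.
Thus $\bar w_1\cap Y$ consists of at most one arc.

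If $g\ge1$, then $Y$ contains a non-separating curve $\delta$ missing this arc.
If $g=0$, join two punctures of $Y$ by an arc crossing it at most once, and let $\delta$ be the corresponding pair curve.
In both cases $\delta$ is a curve on $\bar S_1$ which misses $x_2$ and meets $\bar w_1$ at most twice.
By (\ref{eq-int}) we get $d_{\bar S_1}(x_2,\bar w_1)\le6$, contrary to (\ref{eq-far1}).

Therefore the splitting has distance $1$ and is strongly keen.

\section{Proof of Theorem \ref{thm-2}}\label{sec-bp}

For $(g,b)=(1,1)$, a splitting has distance $1$ if and only if $M=S^2\times S^1$ and the knot is a core \cite[Theorem 2.3]{Sai}, and it is then keen \cite[Proposition 10.1]{IJK}.
A Heegaard torus has a bounding pair exactly when $M=S^2\times S^1$.
So we assume from now on that $(g,b)\ne(1,1)$.

For a bounding pair $(x_1,x_2)$, we write $A$ and $B$ for the closures of the two components of $F\setminus(x_1\cup x_2)$.
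We write $\bar V_i$, $\bar S_i$, $\bar\D_i$ for the objects of Subsection~\ref{sec-nonsep} associated with $x_i$.

\subsection{Necessity}

The next lemma is the analogue of \cite[Proposition 3.1]{IJK3} for bridge splittings.

\begin{lemma}\label{lem-types}
Let $S$ be non-sporadic, and let $(x_1,x_2)$ realize the distance of a keen splitting with distance $1$.
Then either both $x_i$ are pair curves, or $(x_1,x_2)$ is a bounding pair.
\end{lemma}

\begin{proof}
The curve $x_1$ is the only element of $\D(t_1)$ disjoint from $x_2$.
Suppose that $x_1$ is non-separating.
By (T4), no simple loop meets $x_1$ once and misses $x_2$.
So $x_2$ separates the two sides of $x_1$ in $F\setminus x_1$, and we have a bounding pair.

Suppose that $x_1$ is separating, and cut $(V_1,t_1)$ along its disk.
The piece not containing $x_2$ has empty disk set, since an element of it, isotoped off the scar, would be a second element of $\D(t_1)$ missing $x_2$.
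By (T1) and (T2) this piece has type $(0,1)$, so $x_1$ is a pair curve.
The same reasoning applies to $x_2$.
\end{proof}

Suppose that a knot $K$ has a keen $(g,b)$-splitting with distance $1$, realized by $(x_1,x_2)$, where $b\le2$.
If both $x_i$ are pair curves, they bound disjoint twice-punctured disks, so $b=2$.
Then $t_1$ and $t_2$ pair the four punctures in the same way, and $K$ has two components, a contradiction.
Hence $(x_1,x_2)$ is a bounding pair.

By (T1), the shadows of $t_i$ can be chosen to avoid $x_i$.
Their union is a loop homotopic to $K$, with junction set $P$.
Suppose that $A$, say, is an annulus.
It contains a puncture, because $x_1\ne x_2$ in $S$.
If it contains only one, then $A$ and the adjacent scar form a once-punctured disk in $\bar S_1$.
By (T2) there is an element of $\bar\D_1$, and we can isotope it off this disk and off the other scar.
It then is an element of $\D(t_1)\setminus\{x_1\}$ missing $x_2$, contrary to keenness.
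So every annulus component contains at least two punctures.

It remains to exclude $(g,b)=(1,2)$.
In this case $A$ and $B$ are both twice-punctured annuli.
In each of them take a core curve separating the two punctures.
These cores cut $F$ into annuli $R_1\supset x_1$ and $R_2\supset x_2$.
In $\bar S_i$ the annulus $R_i$ becomes two once-punctured disks, and we can isotope an element $\beta_i$ of $\bar\D_i$ off them.
Then $\beta_i\in\D(t_i)\setminus\{x_i\}$, with $\beta_1\subset{\rm int}\,R_2$ and $\beta_2\subset{\rm int}\,R_1$.
So $(\beta_1,\beta_2)$ is a second disjoint pair, a contradiction.

\subsection{Sufficiency}

Let $g\ge2$, and let $(x_1,x_2)$ be a bounding pair.
The genera of $A$ and $B$ add up to $g-1$, so we may assume that $B$ has positive genus.
A small loop in $A$ satisfies the condition in (2).
Hence it suffices to realize the homotopy class of a loop as in (2).

Let $P$ be the set of its junction points, which we may take to be distinct.
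Since $A$ has positive genus or at least two punctures, $x_1$ and $x_2$ are not isotopic in $S$, and $x_{3-i}$ is essential in the non-sporadic surface $\bar S_i$.
By Lemma~\ref{lem-htpy}(1) and Proposition~\ref{prop-far}, the $b$ paths avoiding $x_i$ are homotopic to a trivial tangle $t_i\subset\bar V_i$ such that
\begin{equation}\label{eq-far2}
d_{\bar S_1}(x_2,\bar\D_1)\ge10,\qquad d_{\bar S_2}(x_1,\bar\D_2)\ge10 .
\end{equation}
By (T1), $t_i$ is trivial in $V_i$, and $x_i\in\D(t_i)$.

Let $\beta_i\in\D(t_i)$ be disjoint, possibly isotopic.
By Lemma~\ref{lem-wave2}, each $\beta_i$ is of one of three kinds:
\begin{itemize}
\item[(i)] $\beta_i=x_i$;
\item[(ii)] $\beta_i$ bounds a one-holed torus $Z_i\supset x_i$ without punctures;
\item[(iii)] $\beta_i$ has a wave $w_i$ with $\bar w_i\in\bar\D_i$.
\end{itemize}

\begin{claim}
Neither $\beta_1$ nor $\beta_2$ is of kind {\rm (iii)}.
\end{claim}

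\begin{proof}
Suppose that $\beta_1$ is.
Let $Y\subset\partial\bar V_1$ be the union of $B$ and the adjacent scar.
It has positive genus, and its boundary is $x_2$.
By (\ref{eq-far2}), $\bar w_1\cap Y$ is a union of arcs.
At most one of them meets the scar, and the others are subarcs of $\beta_1$ in $B$.

Assume that all these other arcs separate $Y$.
Cutting along them, we find a piece of positive genus with one boundary component, in which at most one arc remains.
This piece contains a non-separating curve missing that arc.
So $d_{\bar S_1}(x_2,\bar w_1)\le2$, contrary to (\ref{eq-far2}).

Hence $\beta_1$ has a subarc $e\subset B$, with both ends on $x_2$, which does not separate $B$.
Close it up in a scar of $\bar V_2$.
We obtain a non-separating curve $\bar e$ on $\bar S_2$ which misses $x_1$.

Since $\beta_1$ meets $x_2$, the curve $\beta_2$ is not of kind (i).
If it is of kind (ii), then $e\subset Z_2$.
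Thus $\bar e$ lies in the disk obtained by compressing $Z_2$, which is impossible.
If it is of kind (iii), then $\bar e$ meets $\bar w_2$ at most once.
So $d_{\bar S_2}(x_1,\bar w_2)\le4$, contrary to (\ref{eq-far2}).
\end{proof}

Suppose that $\beta_1$ is of kind (ii).
We first note that $i(\beta_1,x_2)=0$.
This is clear if $\beta_2=x_2$.
If $\beta_2=\partial Z_2$, then the separating curve $\beta_1$ either lies outside $Z_2$ or is parallel to $\partial Z_2$, and the assertion again follows.

So $x_2$ can be taken inside or outside $Z_1$.
If it is inside, it is isotopic to $x_1$ in $S$, which is false.
If it is outside, a curve in $Z_1$ dual to $x_1$ meets the separating set $x_1\cup x_2$ exactly once, which is impossible.

By symmetry $\beta_2$ is not of kind (ii) either.
Hence $(\beta_1,\beta_2)=(x_1,x_2)$, and the splitting is keen with distance $1$.
This completes the proof of Theorem~\ref{thm-2}.

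\part{The remaining cases}

\section{Strongly keen $(0,2)$-splittings}\label{sec-02}

Here $M=S^3$, so the homotopy class of $L$ is determined by $c$.
The disk sets of a $(0,2)$-splitting are two vertices of the Farey graph, which we may take to be $1/0$ and $p/q$ with $q\ge0$.
The link is a knot if $q$ is odd, and has two components if $q$ is even.
The distance is $1$ exactly when $q=1$.
Thus for $n=1$ there is a strongly keen splitting when $c=1$, and no splitting at all when $c=2$.

Let $n\ge2$.
By \cite[Theorem B.1]{IJK}, if
$$p/q=1/(k_1+1/(k_2+\cdots+1/k_{n-1}))\quad\text{with all } k_j\ge3,$$
then $1/0$ and $p/q$ are at distance $n$ and are joined by a unique geodesic.
The denominators of the convergents satisfy $q_j=k_jq_{j-1}+q_{j-2}$, with $q_0=1$ and $q_{-1}=0$.
If $q_{j-1}$ is odd, a choice of $k_j\in\{3,4\}$ gives $q_j$ either parity.
So we can make $q_1,\dots,q_{n-2}$ odd and give $q=q_{n-1}$ the desired parity.
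This completes the proof of Theorem~\ref{thm-1}.

\section{Keen bridge splittings of distance $0$}

A splitting with distance $0$ is keen exactly when $\D(t_1)\cap\D(t_2)$ has one element.
We use the eyeglass twists of Freedman and Scharlemann \cite{FS} in the following form.

\begin{lemma}\label{lem-eye}
Let $x\in\D(t_1)\cap\D(t_2)$.
Let $y_i\in\D(t_i)$ be disjoint from each other and from $x$, and let $e\subset S$ be an arc joining them, with interior disjoint from $y_1\cup y_2$.
Let $y$ be the third boundary component of the pair of pants $Q=N(y_1\cup e\cup y_2)$.
If $i(x,y)>0$, then the splitting is not keen.
\end{lemma}

\begin{proof}
Cap off $Q$ with a disk in $V_1\setminus t_1$ bounded by $y_1$, and push the result into $V_1$.
This gives an annulus in $V_1\setminus t_1$ with boundary $y\cup y_2$.
A suitable twist along it preserves $\D(t_1)$.
Since $x$ misses $y_2$, this twist sends $x$ to $T_y(x)$.
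So $T_y(x)\in\D(t_1)$, and in the same way $T_y(x)\in\D(t_2)$.
Finally, $T_y(x)\ne x$ because $i(x,y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Suppose that $\D(t_1)\cap\D(t_2)=\{x\}$.
By (T4), $x$ separates $S$, into $S_1$ and $S_2$ say.
Assume that neither is a twice-punctured disk.
By (T1) and (T2), there is $y_i\in\D(t_i)$ in $S_i$ which remains essential when $S_i$ is capped off by a disk.
Join $y_1$ to $y_2$ by an arc crossing $x$ once.
The two arcs of the resulting curve $y$ close up to $y_1$ and $y_2$ in the capped surfaces, so they form no bigon with $x$.
Thus $i(x,y)=2$, contrary to Lemma~\ref{lem-eye}.

So $x$ bounds a twice-punctured disk $\Delta$, and the splitting is obtained by adding a small circle to $\bar t_1\cup\bar t_2$.
Assume that there are disjoint curves $y_i\in\D(\bar t_i)$, possibly parallel.
Isotope them in $\bar S$ so that $\Delta$ lies in a complementary region adjacent to both.
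Then $y_i\in\D(t_i)$.
Join them by an arc which crosses $\Delta$ once, passing between its two punctures.
The two arcs of $y$ inside $\Delta$ separate the punctures, and the two arcs outside close up to $y_1$ and $y_2$ in $\bar S$.
So there are no bigons and $i(x,y)=4$, again a contradiction.
Hence the $(g,b-1)$-splitting is strongly irreducible.

Conversely, add a small circle to a strongly irreducible $(g,b-1)$-splitting, and let $x=\partial\Delta$ be the pair curve around it.
Then $x\in\D(t_1)\cap\D(t_2)$.
Suppose that $z\ne x$ is another common element, and let $w_i$ be a wave of $z$ with respect to $V_i$.
The waves $w_1$ and $w_2$ are equal or disjoint.
So the curves $\bar w_i\in\D(\bar t_i)$ of Lemma~\ref{lem-wave1} have intersection number at most $1$ in $\bar S$.
By strong irreducibility it is exactly $1$.

By (T4), $\partial N(\bar w_1\cup\bar w_2)$ bounds disks on both sides.
It must therefore be inessential in $\bar S$, and so $(g,b)=(1,1)$.
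In that case there are meridians $m_i$ of $V_i$ which miss $\Delta$ and meet each other once.
By Lemma~\ref{lem-wave2}, $z$ misses $m_1\cup m_2$.
The complement of $m_1\cup m_2$ is a twice-punctured disk, so $z=x$, a contradiction.
This proves the first assertion.

In the second assertion, necessity is now immediate, and so is sufficiency for $b=1$.
If $c\ge2$, delete a null-homotopic component of $L$.
The remaining link is homotopic to one with a strongly irreducible $(g,b-1)$-splitting over $F$.
This is vacuous for $(g,b-1)=(0,1)$, and otherwise follows from Theorem~\ref{thm-1} with $n=2$.
Now add a small circle.
\end{proof}

\appendix

\part{Appendix}

\section{Curves meeting all meridians of both handlebodies}

\begin{proposition}\label{prop-app}
Let $M=V_1\cup_FV_2$ have genus $g\ge2$, and let $K$ be a loop in $M$.
There is a non-separating curve $\alpha\subset F$ such that $K$ is homotopic to a loop in $F\setminus\alpha$, and $i(\alpha,z)\ge2$ for every meridian $z$ of $V_1$ or $V_2$.
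\end{proposition}

We need two lemmas.
The first is a form of a lemma of Baumslag \cite{Ba}.

\begin{lemma}\label{lem-baum}
Let $Z$ be a finite subset of a free group.
For all sufficiently large $k$, the following holds for every $m\ge1$.
If $e_j,u_j\in Z$ and $u_j\ne1$ for $1\le j\le m$, and $u_{j-1}$ does not commute with $e_ju_je_j^{-1}$ for $2\le j\le m$, then
$$e_1u_1^ke_2u_2^k\cdots e_mu_m^k\ne1.$$
\end{lemma}

\begin{proof}
After conjugating the $u_j$ and enlarging $Z$, we may assume that the $u_j$ are cyclically reduced.
If the cancellation in $u^kev^k$ is unbounded as $k\to\infty$, then $u$ and $eve^{-1}$ fix a common end of the Cayley tree, and hence commute.
Since $Z$ is finite, the cancellation at each end of each power $u_j^k$ is bounded by a constant depending only on $Z$.
For large $k$, a nonempty middle part of every power survives in the reduced word.
\end{proof}

\begin{lemma}\label{lem-pants}
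Suppose that some meridian of $V_1$ is not a meridian of $V_2$.
Then $F$ has a pants decomposition $\U$ by meridians of $V_1$, none of which is a meridian of $V_2$.
\end{lemma}

\begin{proof}
Among the pants decompositions by meridians of $V_1$, choose $\U$ with the fewest meridians of $V_2$.
By hypothesis, not all curves of $\U$ are meridians of $V_2$.
Suppose that some are.
Since $F$ is connected, some pair of pants $Q$ has a boundary curve $u$ which is trivial in $\pi_1(V_2)$, and another which is not.
Then both boundary curves other than $u$ are nontrivial in $\pi_1(V_2)$.
In particular, the pair of pants $Q'$ on the other side of $u$ is different from $Q$.

Let $R$ be the four-holed sphere obtained by gluing $Q$ to $Q'$ along $u$.
Take standard peripheral generators $\xi,\eta,\zeta$ of $\pi_1(R)$ with $u=\xi\eta$.
The classes $\xi\zeta$ and $\eta\zeta$ are represented by non-peripheral simple loops in $R$.
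Both are meridians of $V_1$ by Dehn's lemma, because $\pi_1(R)$ maps trivially to $\pi_1(V_1)$.

In the torsion-free group $\pi_1(V_2)$ we have $\eta=\xi^{-1}\ne1$, so $\xi\zeta\ne\eta\zeta$ there.
Thus one of these two curves is not a meridian of $V_2$.
Replacing $u$ by it contradicts the choice of $\U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-app}]
If $V_1$ and $V_2$ have the same meridians, homotope $K$ into $V_1$ and apply Lemma~\ref{lem-ibundle}.
Otherwise, after exchanging $V_1$ and $V_2$ if necessary, take $\U$ as in Lemma~\ref{lem-pants}.
Apply Lemma~\ref{lem-ibundle} to $V_1$ to obtain a curve $\alpha_0$ and a loop $\lambda\subset F\setminus\alpha_0$ homotopic to $K$.

Let $T$ be the product of the Dehn twists along the curves of $\U$.
It extends over $V_1$ and induces the identity on $\pi_1(V_1)$.
So $\alpha=T^k(\alpha_0)$ meets every meridian of $V_1$ at least twice, and it misses the loop $T^k(\lambda)$, which is homotopic to $K$.
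We show that, for large $k$, no meridian of $V_2$ is disjoint from $\alpha$.
This suffices, since a meridian $z$ meeting $\alpha$ once would give a meridian $\partial N(z\cup\alpha)$ disjoint from $\alpha$.

The curve $\alpha_0$ meets every curve of $\U$, so the components of $F\setminus(\alpha_0\cup\U)$ are disks.
Mark a point on each arc of $\U\setminus\alpha_0$.
In each of the disks, fix a path for each ordered pair of marked points on its boundary.
This gives a finite list of paths.

Let $y$ be any curve disjoint from $\alpha_0$.
Then $y$ is not a curve of $\U$, so it crosses $\U$.
Put it in minimal position, and slide the crossing points to the marked points.
Then $y$ is homotopic to a product $e_1\cdots e_m$ of paths from our list, where each $e_j$ lies in a pair of pants and cannot be homotoped into its boundary relative to the endpoints.
It follows that
$$
T^k(y)\simeq e_1u_1^ke_2u_2^k\cdots e_mu_m^k ,
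$$
where $u_j$ is the curve of $\U$ through the terminal point of $e_j$, suitably oriented.

In the pair of pants containing $e_j$, the loops $u_{j-1}$ and $e_ju_je_j^{-1}$ stabilize distinct boundary lines of the universal cover, so they do not commute.
No curve of $\U$ is a meridian of $V_2$, so by the loop theorem each pair of pants is $\pi_1$-injective in $V_2$.
Hence these loops are nontrivial and do not commute in $\pi_1(V_2)$.

Join the marked points to a base point by fixed paths.
Then all $e_j$ and $u_j$ belong to a finite subset of the free group $\pi_1(V_2)$ which does not depend on $y$.
By Lemma~\ref{lem-baum}, for all large $k$ and all such $y$, the curve $T^k(y)$ is nontrivial in $\pi_1(V_2)$.
Every curve disjoint from $\alpha$ has the form $T^k(y)$, so none is a meridian of $V_2$.
\end{proof}

\end{document}
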